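\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
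\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Tracy--Widom to Gaussian transition for the smallest eigenvalue\\ of sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluctuations of the smallest nonzero eigenvalue of the sample correlation matrix of $p$ variables and $n$ observations when $p/n$ tends to a limit larger than one. The entries are i.i.d.\ copies of a symmetric variable $\xi$ with a finite moment of some order above two. We prove that: (i) after a deterministic centering, the eigenvalue is asymptotically the sum of a Tracy--Widom variable and an independent Gaussian variable of explicit variance; (ii) the Tracy--Widom law holds if and only if $x^{7/3}\Pp(|\xi|>x)\to0$; (iii) for regularly varying tails of index $\alpha\in(2,7/3)$ the limit is Gaussian, on the scale $n^{(1-\alpha)/2}$ up to a slowly varying factor. This answers, for $p>n$, a question of Lin, Pan, Zhao and Zhou. The corresponding exponent for sample covariance matrices is $8/3$. The proof follows the route of matrix resampling, Gaussian divisible model and Green function comparison. It is carried out in a linearization which turns self-normalization into a sum of independent terms and keeps the limiting Green function bounded however large the entries are.
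\end{abstract}

\section{Introduction}
\subsection{Problem motivation and related studies}
The smallest nonzero eigenvalue of a sample correlation matrix measures how close standardized data are to an additional linear dependence. It controls the norm of the pseudoinverse, and so the stability of procedures that invert the matrix. For light-tailed data it is well understood. Xiao and Zhou \cite{XZ} showed that it converges to the left edge of the Mar\v{c}enko--Pastur law under a finite fourth moment. Bao, Pan and Zhou \cite{BPZ} and Pillai and Yin \cite{PY} proved Tracy--Widom fluctuations under subexponential decay. More recently, Chen and Lyu \cite{CL} obtained the Tracy--Widom law for covariance matrices under a concentration hypothesis on quadratic forms.

Heavy tails were first understood without normalization. Tikhomirov \cite{Ti} proved that the smallest eigenvalue of a sample covariance matrix converges to the edge under a second moment alone. For symmetric entries with a power tail of index $\alpha\in(2,4)$ and some further regularity, Bao, Lee and Xu \cite{BLX} found that its fluctuations are Tracy--Widom for $\alpha>8/3$, Gaussian for $\alpha<8/3$, and a convolution of the two at $\alpha=8/3$.

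For correlation matrices, Heiny and Mikosch \cite{HM} studied convergence of the extreme eigenvalues under moment conditions on the self-normalized entries. Li, Pan, Xie and Zhou \cite{LPXZ} showed that $\alpha=3$ is critical for linear spectral statistics; see also \cite{HHS} for the trace of the square. Phase transitions in the first order behavior of the extreme eigenvalues were established by Lin, Pan, Zhao and Zhou \cite{LPZZ} and by Li, Lin, Liu, Xie and Zhao \cite{LLLXZ}, who also describe the outliers in the critical regimes. The following question is raised in \cite{LPZZ}: \textit{does the smallest nonzero eigenvalue of a sample correlation matrix have a fluctuation transition like the one in \cite{BLX}?}

In this paper we answer it when there are more variables than observations. There is a transition, and it takes place at $\alpha=7/3$. We do not assume regular variation, and we obtain a necessary and sufficient condition for the Tracy--Widom law. The model and the results are in Section \ref{s:model}, and the method is outlined in Section \ref{s:strategy}.

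\subsection{Matrix model and main results}\label{s:model}
Let $\xi_{ij}$, $i\in[n]$, $j\in[p]$, be independent copies of a real random variable $\xi$. Put
\[
X=n^{-1/2}(\xi_{ij}),\qquad D=\diag(X^*X),\qquad Y=XD^{-1/2},\qquad R=YY^*.
\]
The $n\times n$ matrix $R$ has the same nonzero eigenvalues as the sample correlation matrix $Y^*Y$. We write $\lambda_{\min}$ for the smallest eigenvalue of $R$. The event that $D$ is singular is exponentially unlikely, and $R$ may be defined arbitrarily on it.

\subsubsection{Main assumptions}
\begin{assumption}\label{a:xi}
The variable $\xi$ is symmetric, $\E\xi^2=1$, and $\E|\xi|^{2+\epsilon_0}<\infty$ for some $\epsilon_0\in(0,1]$.
\end{assumption}
\begin{assumption}\label{a:phi}
The ratio $\phi=p/n$ converges to a limit in $(1,\infty)$.
\end{assumption}
\begin{remark}
Symmetry is also assumed in \cite{BLX}, and we use it in the proof. No density or tail asymptotics are required. The question in \cite{LPZZ} also concerns a range of tails with $p<n$. We do not treat that case.
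\end{remark}

\subsubsection{Main results}
Let $r,r'$ be independent copies of $\xi^2/(n+\xi^2)$, and let $\sg(x)=x/(\phi-x)$. Define
\begin{equation}\label{e:scales}
\lambda_-=(\sqrt\phi-1)^2,\qquad \tau_n=\frac{(\sqrt\phi-1)^{4/3}}{\phi^{1/6}\,n^{2/3}},\qquad
s_n^2=2\phi\lambda_-^2\,n\,\E\,\sg(rr')^2,\qquad \vartheta=n\E r^2 .
\end{equation}
Then $s_n\asymp n^{-1/2}\vartheta$ and $\vartheta\le Cn^{-\epsilon_0/2}$. Let $\TW$ have the GOE Tracy--Widom law, and let $\sN$ be an independent standard Gaussian variable.

\begin{theorem}[Fluctuations of the smallest eigenvalue]\label{t:main}
Under Assumptions \ref{a:xi} and \ref{a:phi}, there is a deterministic number $\lambda^\circ=\lambda_-+O(\vartheta^2+n^{-1})$, defined in Section \ref{s:edge}, such that
\[
\sup_{x\in\mathbb R}\Big|\Pp(\lambda_{\min}\le x)-\Pp\big(\lambda^\circ-\tau_n\TW+s_n\sN\le x\big)\Big|\longrightarrow0 .
\]
\end{theorem}

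This gives the exact range of the Tracy--Widom law.

\begin{theorem}\label{t:iff}
Under Assumptions \ref{a:xi} and \ref{a:phi}, there are deterministic numbers $c_n$ such that $(c_n-\lambda_{\min})/\tau_n$ converges in distribution to $\TW$ if and only if
\begin{equation}\label{e:crit}
\lim_{x\to\infty}x^{7/3}\,\Pp(|\xi|>x)=0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{c:rv}
Suppose in addition that $\Pp(|\xi|>x)\sim l(x)x^{-\alpha}$ with $\alpha\in(2,4)$ and $l$ slowly varying. Then $s_n\sim\sigma_\alpha\,l(\sqrt n)\,n^{(1-\alpha)/2}$, where, with $\phi$ replaced by its limit,
\[
\sigma_\alpha^2=2\phi\lambda_-^2\sum_{k\ge2}\frac{k-1}{\phi^{k}}\left(\frac{\Gamma(1+\alpha/2)\,\Gamma(k-\alpha/2)}{\Gamma(k)}\right)^2 .
\]
Moreover, the following limits hold in distribution.
\begin{itemize}
\item[(i)] If $\alpha>7/3$, then $(\lambda^\circ-\lambda_{\min})/\tau_n\to\TW$.
\item[(ii)] If $\alpha<7/3$, then $(\lambda_{\min}-\lambda^\circ)/s_n\to\sN$.
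\item[(iii)] If $\alpha=7/3$ and $l(x)\to l_0\in(0,\infty)$, then $n^{2/3}(\lambda_{\min}-\lambda^\circ)\to-(\sqrt\phi-1)^{4/3}\phi^{-1/6}\,\TW+l_0\sigma_{7/3}\,\sN$.
\end{itemize}
\end{corollary}

\begin{remark}
The exponent has a simple explanation. In a covariance matrix, each of the roughly $n^{2-\alpha/2}$ entries of $X$ of order one moves the edge by about $1/n$. The resulting fluctuation is $n^{-\alpha/4}$, which equals $n^{-2/3}$ at $\alpha=8/3$. Self-normalization cancels this effect. What remains is the effect of two large entries in the same row of $X$. There are about $n^{3-\alpha}$ such pairs, which gives $n^{(1-\alpha)/2}$ and the exponent $7/3$. These pairs also produce the term $2np^2(\E Y_{11}^4)^2$ in the variance of $\tr R^2$ found in \cite{LPXZ}, and the outliers in \cite{LLLXZ}.
\end{remark}

\begin{remark}
If $x^{8/3}\Pp(|\xi|>x)\to0$, then $\vartheta=o(n^{-1/3})$, so $\lambda^\circ$ can be replaced by $\lambda_-$ in Theorem \ref{t:main}.
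\end{remark}

\subsection{Proof strategies}\label{s:strategy}
We take from \cite{LPXZ} the idea of resampling a self-normalized matrix. The light entries are exchanged for Gaussian noise, the medium and heavy entries are kept, and a sparse label matrix records the heaviest positions. This scheme goes back to \cite{Ag,BLX}. We also follow \cite{LPXZ} in measuring the fluctuation of quadratic forms by $n\E Y_{11}^4$, whose counterpart here is $\vartheta$. In \cite{LPXZ} the spectral parameter stays at a fixed distance from the spectrum, whereas we need to resolve the edge below the scale $n^{-2/3}$. No theorem of \cite{LPXZ} or \cite{BLX} is used as an input. There are four steps.

(1) \textit{Linearization}: We use a block matrix in the manner of \cite{KY}, and we place the random matrix $D$ in its lower right corner. The block matrix is then a sum of independent terms, one for each entry. Entries can therefore be replaced one at a time in spite of the normalization. At the left edge the two diagonal blocks of the limiting equation have opposite signs. As a result, its solution is bounded for every value of the heavy entries.

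(2) \textit{Gaussian divisible model}: Our Gaussian part carries almost all of the variance, so the remainder is small in normalized trace norm. We remove the remainder along a path while following the edge, as Lee and Schnelli \cite{LS} do for a population covariance. Because the remainder is small, a single cancellation is enough. The two-resolvent estimate needed for it is in the spirit of \cite{CES}.

(3) \textit{Green function comparison}: We compare smoothed counting functions. This needs only an entrywise local law with a small polynomial error, and no rigidity. We prove that law by a moment recursion as in \cite{HKR}, combined with the induction on scales of \cite{BK}.

(4) \textit{Fluctuation of the random edge}: As in \cite{HLY,BLX}, the Gaussian term comes from the location of a random edge. We expand this edge in a Hoeffding decomposition over the columns. Self-normalization makes the first order projections negligible, and the second order terms reduce to a sum of independent contributions of the rows.

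\subsection{Organization}
Section \ref{s:pre} introduces the linearization, the resampling and the edge of a deformed model. Section \ref{s:sketch} states the three main steps and deduces the results above from them. All remaining proofs are given in full in Section \ref{s:app}.

\subsection{Convention}
Constants $c,C>0$ may depend on the law of $\xi$ and on $\lim\phi$, and $n$ is always large. We write $\|Z\|$ and $\hs Z$ for the operator and Frobenius norms, and $|Z|=(Z^*Z)^{1/2}$. For a square matrix of any size, $\av Z=n^{-1}\tr Z$. A matrix is $O(x)$ if its operator norm is.

\section{Preliminaries}\label{s:pre}
\begin{definition}[Stochastic domination]
An event holds \emph{with high probability} if, for every fixed $k$, its probability is at least $1-n^{-k}$ for large $n$. We write $x\prec y$ if $|x|\le n^{\epsilon}y$ with high probability for every fixed $\epsilon>0$, uniformly in all parameters.
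\end{definition}
Quantities with a deterministic polynomial bound satisfy the corresponding moment bounds. Estimates for quantities with a polynomial Lipschitz constant in finitely many parameters hold simultaneously in those parameters, by a net. We use both facts without comment.

\begin{definition}[Control parameters]
Set
\[
\epsilon_h=\epsilon_0/12,\qquad \epsilon_1=\epsilon_h/2,\qquad \epsilon_l=\epsilon_1/30,\qquad \epsilon_A=\epsilon_0\epsilon_l/4 .
\]
Let $\delta>0$ be a sufficiently small constant multiple of $\epsilon_A$, and put
\[
\ell=n^{-2/3-\delta},\qquad \mathbf D=\{w\in\mathbb C:\ |\re w|\le\ell,\ \ell n^{-\delta}\le|\im w|\le\ell\}.
\]
\end{definition}

\subsection{Self-normalization and linearization}
Index $\mathbb R^{n+p}$ by the disjoint union of $[n]$ and $[p]$, and let $P_1,P_2$ be the projections onto the two parts. For any real $n\times p$ matrix $X$, diagonal $D$ and bounded $E>0$, define
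\[
\cH=\begin{pmatrix}-E&X\\X^*&-D\end{pmatrix},\qquad G(w)=(\cH-w)^{-1},\qquad \cS[Z]=\av{ZP_2}P_1+\av{ZP_1}P_2 .
\]
The map $\cS$ takes values in $\fD=\operatorname{span}_{\mathbb C}(P_1,P_2)$ and satisfies $\av{Z_1\cS[Z_2]}=\av{\cS[Z_1]Z_2}$. For a position $e=(i,j)$ let $J_e=\mathbf e_i\mathbf e_j^*+\mathbf e_j\mathbf e_i^*$. If $X_{ij}=x_{(i,j)}$ and $D_{jj}=\sum_id_{(i,j)}$, then
\begin{equation}\label{e:add}
\cH=-EP_1+\sum_{e=(i,j)}\big(x_eJ_e-d_e\,\mathbf e_j\mathbf e_j^*\big).
\end{equation}
The correlation matrix corresponds to the independent pairs $(x_e,d_e)=(\xi_e/\sqrt n,\ \xi_e^2/n)$.

Fix a smooth nondecreasing function $F_0$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
f(x)=1-F_0(x/\ell),\qquad \cN=\tr f(\cH),\qquad F(x)=F_0(x-p).
\]
\begin{lemma}\label{l:count}
If $D\ge1/2$ and $\lambda$ is the smallest eigenvalue of $XD^{-1}X^*$, then
\[
\one(\lambda\le E)\le F(\cN)\le\one(\lambda\le E+C\ell).
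\]
\end{lemma}

Take an almost analytic extension of $f'$ of large fixed order $k$, cut off at height $\ell$. The Helffer--Sj\"ostrand formula provides a complex measure $\mu$ on $\{|\re w|,|\im w|\le\ell\}$, with density $O(\ell^{-2}|\im w/\ell|^k)$, such that
\begin{equation}\label{e:HS}
f'(\cH)=\int G(w)\,\dd\mu,\qquad \int\dd\mu=\int w\,\dd\mu=0,\qquad \int\dd|\mu|\le C,\qquad \int_{\mathbf D^c}|\im w|^{-10}\dd|\mu|\le n^{-20}.
\end{equation}
The vanishing of the two integrals is Stokes' theorem. By the last bound and $\|G\|\le|\im w|^{-1}$, all integrals against $\mu$ below may be restricted to $\mathbf D$ at a negligible cost.

\subsection{Matrix resampling}
Let
\[
t=\E\xi^2\one(|\xi|\le n^{\epsilon_l}),\qquad A_{ij}=(nt)^{-1/2}\xi_{ij}\one(|\xi_{ij}|>n^{\epsilon_l}),\qquad \Lambda=\diag(A^*A).
\]
Let $W$ be an independent $n\times p$ matrix with i.i.d.\ $N(0,1/n)$ entries. The \emph{Gaussian divisible model} is
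\begin{equation}\label{e:gdm}
R_G=(A+W)(I+\Lambda)^{-1}(A+W)^*,
\end{equation}
and $\lambda_G$ denotes its smallest eigenvalue. The heaviest entries are labelled by the set
\[
\Psi=\{e:|\xi_e|>n^{1/2-\epsilon_h}\},
\]
which we regard as a bipartite graph on the $n+p$ indices.

\begin{lemma}\label{l:label}
We have $\Pp(e\in\Psi)\le Cn^{-1-3\epsilon_h}$. Put $k_0=\lceil2/\epsilon_h\rceil$. With probability $1-O(n^{-5})$, the graph $\Psi$ has at most $n^{1-2\epsilon_h}$ edges, and each of its components has at most $k_0$ vertices.
\end{lemma}

\begin{definition}\label{d:adm}
A matrix \eqref{e:add} with independent pairs $(x_e,d_e)$ is \emph{admissible} if there is a deterministic graph $\Psi$, with at most $n^{1-\epsilon_1}$ edges and with components of at most $2k_0$ vertices, such that the following hold. For $e\in\Psi$, the values $x_e\in\mathbb R$ and $d_e\ge0$ are deterministic and arbitrary. For $e\notin\Psi$,
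\[
\E x_e=0,\qquad |n\E x_e^2-1|+|n\E d_e-1|\le n^{-\epsilon_1},\qquad (x_e,d_e)\in\mathbf B:=[-n^{-\epsilon_1},n^{-\epsilon_1}]\times[0,n^{-2\epsilon_1}].
\]
\end{definition}

\subsection{First order convergence and the deformed edge}
Put $a_0=\sqrt\phi-1$, $b_0=1+1/a_0$ and $\Phi_0(a,b)=\log a+\phi\log b$. Fix a small polydisc $\mathcal O$ around $(a_0,b_0)$ on which $\re a\ge a_0/2$ and $\re b\ge1$.

Let $\Phi$ be analytic on $\mathcal O$ and real at real points, with $\gamma=\sup_{\mathcal O}|\nabla(\Phi-\Phi_0)|=o(1)$. Subscripts $a,b$ on such functions denote partial derivatives. By the implicit function theorem, the equations
\begin{equation}\label{e:curve}
b(a)=1+\Phi_a(a,b(a)),\qquad \zeta(a)=-a+\Phi_b(a,b(a))
\end{equation}
define analytic functions on a fixed small disc $\mathcal O_1$ around $a_0$, and
\[
b(a)=1+1/a+O(\gamma),\qquad \zeta(a)=-a+\frac{\phi a}{1+a}+O(\gamma).
\]
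The function $-a+\phi a/(1+a)$ has the nondegenerate maximum $\lambda_-$ at $a_0$. Hence $\zeta$ has a unique critical point $a_*=a_0+O(\gamma)$ in $\mathcal O_1$. It is real, and it maximizes $\zeta$ on the real diameter. We call $\zeta(a_*)$ the \emph{edge of $\Phi$}.

A \emph{deformation} is a real matrix
\[
\cA=\begin{pmatrix}0&A\\A^*&-\Lambda\end{pmatrix},\qquad \Lambda\ge0\ \text{diagonal}.
\]
We write $\fA$ for the set of deformations with $\av{|\cA|}\le n^{-\epsilon_A}$. Put $M(a,b)=(\cA+aP_1-bP_2)^{-1}$, and let $\Phi_{\cA}$ be the analytic continuation of $-n^{-1}\log|\det M(a,b)|$ from real $(a,b)$. Its partial derivatives are $\av{M(a,b)P_1}$ and $-\av{M(a,b)P_2}$.

\begin{lemma}\label{l:def}
For every deformation, uniformly on $\mathcal O$,
\[
\|M(a,b)\|+\|\cA M(a,b)\|\le C,\qquad |\nabla(\Phi_\cA-\Phi_0)|\le C\av{|\cA|}.
\]
For $\cA\in\fA$, let $E_*(\cA)$ be the edge of $\Phi_\cA$. Put $M=M(a_*,b(a_*))$, $U=P_1-b'(a_*)P_2$ and $V=MUM$. These matrices are real and bounded, and
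\begin{equation}\label{e:mde}
M^{-1}=\cA-E_*P_1-P_2-\cS[M],\qquad \cS[V]=U .
\end{equation}
The numbers $\av{UV}$, $\av{P_1V}$ and $\av{(UM)^3}$ are at least $c$. The map $\cL Z=\cS[MZM]$ on $\fD$ fixes $U$, and it acts as multiplication by $-1+o(1)$ on the line $\fD_\perp=\{Z\in\fD:\av{VZ}=0\}$.
\end{lemma}

For $\cA=0$ the matrix $M$ is $M_0=a_0^{-1}P_1-b_0^{-1}P_2$. The next lemma gives the stability of \eqref{e:mde}.

\begin{lemma}\label{l:stab}
There is a constant $\varrho>0$ with the following property. Let $\cA\in\fA$, and let $\omega,\Delta\in\fD$ have norms at most $\varrho$. Put
\[
\widetilde M=(M^{-1}-\omega-\Delta)^{-1},\qquad \varepsilon=\Delta-\cS[\widetilde M-M],\qquad \Theta=\av{V\Delta}/\av{VU}.
\]
Then $\|\Delta\|^2+\|\Delta-\Theta U\|\le C(\|\omega\|+\|\varepsilon\|)$.
\end{lemma}
We take $\varrho$ so small that $\|M(a,b)\|\le1/(4\varrho)$ on $\mathcal O$ for every deformation.

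\begin{lemma}\label{l:init}
Fix a sufficiently small $\eta_0>0$. Suppose that $\cH$ is admissible, or that $\cH$ is built from $(A+W,\,I+\Lambda)$ with a deterministic $\cA\in\fA$. If $E=\lambda_-+o(1)$ and $w=\mathrm i\eta_0+o(1)$, then $\|\cS[G(w)-M_0]\|\le\varrho/2$ with high probability.
\end{lemma}
We fix $\eta_0\le\varrho/2$ so small that $\|\omega\|\le2\eta_0$ and $\varepsilon=o(1)$ imply $\|\Delta\|\le\varrho/2$ in Lemma \ref{l:stab}.

\section{Proof sketch}\label{s:sketch}
This section states the three steps and derives the main results from them. The steps are proved in Sections \ref{p:gdm}, \ref{p:gfc} and \ref{p:edge}, respectively.

\subsection{Gaussian divisible model}
\begin{theorem}\label{t:gdm}
For a deterministic $\cA\in\fA$, let $\lambda(\cA)$ be the smallest eigenvalue of the matrix \eqref{e:gdm}. For every fixed $x$,
\[
\sup_{\cA\in\fA}\big|\Pp\big(\lambda(\cA)\le E_*(\cA)+x\tau_n\big)-\Pp(-\TW\le x)\big|\longrightarrow0 .
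\]
\end{theorem}
For $\cA=0$ we have $E_*=\lambda_-$, and the statement is the Tracy--Widom law for the smallest eigenvalue of a real Wishart matrix \cite{FS}. We use that case as an input.

\subsection{Green function comparison}
\begin{theorem}[Entrywise local law]\label{t:ll}
Let $\cH$ be admissible and let $|E-\lambda_-|\le n^{-\epsilon_0/2}$. There is a deterministic matrix $M$, independent of $w$ and with $\|M\|\le C$, such that
\[
\sup_{w\in\mathbf D}\max_{u,v}|G_{uv}(w)-M_{uv}|\prec n^{-\epsilon_1/8}.
\]
\end{theorem}

\begin{theorem}[Comparison]\label{t:gfc}
Uniformly over deterministic $E$ with $|E-\lambda_-|\le n^{-\epsilon_0/2}$,
\[
\Pp(\lambda_{\min}\le E)\le\Pp(\lambda_G\le E+C\ell)+o(1),\qquad \Pp(\lambda_G\le E)\le\Pp(\lambda_{\min}\le E+C\ell)+o(1).
\]
\end{theorem}

\subsection{Fluctuation of the random edge}\label{s:edge}
Now let $\cA$ be the random deformation in \eqref{e:gdm}. We have $\tr|\cA|\le2\sqrt n\hs A+\hs A^2$ and $\E\hs A^2\le Cn^{1-\epsilon_0\epsilon_l}$. Hence $\E\av{|\cA|}\le Cn^{-2\epsilon_A}$ and $\Pp(\cA\in\fA)\to1$. We set $E_*(\cA)=\lambda_-$ when $\cA\notin\fA$. By Lemma \ref{l:def}, the function $\E\Phi_\cA$ also has an edge, and we define $\lambda^\circ$ to be that edge.

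\begin{theorem}\label{t:edge}
We have $\lambda^\circ=\lambda_-+O(\vartheta^2+n^{-1})$. Along any subsequence on which $s_n/(\tau_n+s_n)\to\theta$, the variable $(E_*(\cA)-\lambda^\circ)/(\tau_n+s_n)$ converges in distribution to $\theta\sN$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to work along a subsequence on which $s_n/(\tau_n+s_n)\to\theta$. Apply Theorem \ref{t:gdm} conditionally on $\cA$, and then Theorem \ref{t:edge}. This gives
\[
\frac{\lambda_G-\lambda^\circ}{\tau_n+s_n}\longrightarrow-(1-\theta)\TW+\theta\sN
\]
in distribution, with independent summands. The limit has a continuous distribution function. For fixed $x$, the point $E=\lambda^\circ+x(\tau_n+s_n)$ lies in the range of Theorem \ref{t:gfc}, because $\vartheta\le Cn^{-\epsilon_0/2}$. Since $\ell=o(\tau_n)$, the same limit holds for $\lambda_{\min}$. P\'olya's theorem makes the convergence uniform.
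\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
We have $s_n/\tau_n\asymp n^{7/6}\E r^2$ and
\[
\tfrac14\Pp(|\xi|>\sqrt n)\le\E r^2\le4n^{-2}\int_0^{\sqrt n}x^3\,\Pp(|\xi|>x)\,\dd x .
\]
So \eqref{e:crit} is equivalent to $s_n/\tau_n\to0$, and sufficiency follows from Theorem \ref{t:main}. If \eqref{e:crit} fails, then $s_n/\tau_n\to c\in(0,\infty]$ along a subsequence. For $c=\infty$, no centering makes $\lambda_{\min}/\tau_n$ tight. For $c<\infty$, any limit of $(c_n-\lambda_{\min})/\tau_n$ is a translate of $\TW+c\sN$, whose variance is larger than that of $\TW$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rv}]
For $k\ge2$, Potter's bounds and dominated convergence give
\[
\frac{n^{\alpha/2}}{l(\sqrt n)}\,\E r^k\longrightarrow\int_0^\infty\frac{k\,u^{k-1-\alpha/2}}{(1+u)^{k+1}}\,\dd u=\frac{\Gamma(1+\alpha/2)\Gamma(k-\alpha/2)}{\Gamma(k)} .
\]
Insert this in $\E\sg(rr')^2=\sum_{k\ge2}(k-1)\phi^{-k}(\E r^k)^2$. The limit may be taken termwise, since $\E r^k\le\E r^2$ and $\lim\phi>1$. The three cases then follow from Theorem \ref{t:main}.
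\end{proof}

\section{Appendix}\label{s:app}
\subsection{Proofs of the results in Section \ref{s:pre}}
\begin{proof}[Proof of Lemma \ref{l:count}]
For $x\ge0$, the lower right block of $\cH-x$ is negative definite. Its Schur complement is $X(D+x)^{-1}X^*-E-x$. So the number of eigenvalues of $\cH$ in $(-\infty,x]$ is $p$ plus the number of eigenvalues of $X(D+x)^{-1}X^*$ in $(-\infty,E+x]$. Taking $x=0$ shows that $\cN\ge p+1$ if $\lambda\le E$. Taking $x=\ell$ and using $(D+\ell)^{-1}\ge(1+2\ell)^{-1}D^{-1}$ shows that $\cN=p$ if $\lambda>(1+2\ell)(E+\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:label}]
The first claim is Markov's inequality, since $(2+\epsilon_0)(1/2-\epsilon_h)\ge1+3\epsilon_h$. The bound on the number of edges is Chernoff's inequality. A component with more than $k_0$ vertices contains a tree with $k_0$ edges. The expected number of such trees is at most $Cn^{k_0+1}n^{-k_0(1+3\epsilon_h)}\le Cn^{-5}$.
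\end{proof}

\begin{proof}[Proof of Lemma \ref{l:def}]
For $\mathbf u=(\mathbf u_1,\mathbf u_2)$,
\[
\re\big[\mathbf u^*(P_1-P_2)(\cA+aP_1-bP_2)\mathbf u\big]=\re a\,\|\mathbf u_1\|^2+\mathbf u_2^*(\re b+\Lambda)\mathbf u_2\ge c\|\mathbf u\|^2 .
\]
This bounds $M(a,b)$, and hence also $\cA M(a,b)=I-(aP_1-bP_2)M(a,b)$. By the resolvent identity, $M(a,b)$ differs from its value at $\cA=0$ by at most $C\tr|\cA|$ in trace norm. This gives the gradient bound.

The equations \eqref{e:curve} say that $M(a,b(a))^{-1}=\cA-\zeta(a)P_1-P_2-\cS[M(a,b(a))]$. At $a_*$ this is the first identity in \eqref{e:mde}. Its derivative in $a$ at $a_*$ is the second.

For $\cA=0$ we have $a_0b_0=\sqrt\phi$ and $U=P_1+a_0^{-2}P_2$, so
\[
\av{UV}=2a_0^{-2},\qquad \av{P_1V}=a_0^{-2},\qquad \av{(UM)^3}=a_0^{-3}(1-\phi^{-1/2}),
\]
and $\cL$ has eigenvalues $\pm1$. For $\cA\in\fA$ these quantities change by $o(1)$. Finally, $\av{V\cL Z}=\av{UMZM}=\av{VZ}$, so $\fD_\perp$ is invariant.
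\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stab}]
Expanding $\widetilde M$ gives
\[
(I-\cL)\Delta=\cS[M\Delta M\Delta M]+O(\|\Delta\|^3+\|\omega\|+\|\varepsilon\|).
\]
Since $I-\cL$ has a bounded inverse on $\fD_\perp$, the matrix $\Delta-\Theta U\in\fD_\perp$ is $O(\|\Delta\|^2+\|\omega\|+\|\varepsilon\|)$. Now take $\av{V\,\cdot\,}$ of the display. The left side vanishes, and we obtain
\[
\Theta^2\av{(UM)^3}=O(\|\Delta\|^3+\|\omega\|+\|\varepsilon\|).
\]
Thus $\|\Delta\|^2\le C(\|\Delta\|^3+\|\omega\|+\|\varepsilon\|)$. For small $\varrho$ the cubic term is absorbed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:init}]
A real symmetric perturbation $Z$ of $\cH$ changes $\av{GP_k}$ by at most $C\operatorname{rank}(Z)/(n\eta_0)$, and also by at most $C\av{|Z|}/\eta_0^2$. In the Gaussian case we may therefore remove $\cA$.

In the admissible case, Bernstein's inequality gives
\begin{equation}\label{e:bern}
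\max_j\Big|\sum_{i:(i,j)\notin\Psi}d_{(i,j)}-1\Big|\prec n^{-\epsilon_1}.
\end{equation}
So we may replace $D$ by $I$, replace the entries in $\Psi$ by independent signs divided by $\sqrt n$, and rescale the other entries to have variance $1/n$. The cost is $o(1)$ with high probability.

With $z=(E+w)(1+w)$ we then have
\[
\av{GP_1}=(1+w)\av{(XX^*-z)^{-1}},\qquad \av{GP_2}=(E+w)\av{(X^*X-z)^{-1}} .
\]
The Mar\v{c}enko--Pastur theorem for independent entries satisfying Lindeberg's condition \cite[Theorem 3.10]{BS} gives the limits of the expectations. The bounded differences inequality over the columns gives concentration with high probability. The limiting Stieltjes transform is continuous up to $\lambda_-$, where it equals $1/a_0$. Hence, as $\eta_0\to0$, the two limits tend to $1/a_0=\av{M_0P_1}$ and $\lambda_-/a_0-(\phi-1)=\av{M_0P_2}$.
\end{proof}

\subsection{Proofs for Gaussian divisible model}\label{p:gdm}
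Fix $\cA\in\fA$, and let $M,U,V$ be as in Lemma \ref{l:def}. Let $E=E_*+\kappa$ with $\kappa=O(n^{-2/3})$. With $\cW=\sum_eW_eJ_e$, the linearization is $\cH=\cA+\cW-EP_1-P_2$. Put $\omega=\kappa P_1+wI$ and $\Delta=\cS[G-M]$. By \eqref{e:mde},
\begin{equation}\label{e:basic}
G-M=M(\omega+\Delta)G+\cE,\qquad \cE=-M(\cW+\cS[G])G .
\end{equation}
If $\|\omega\|,\|\Delta\|\le\varrho$, this can be solved in the form
\begin{equation}\label{e:solved}
G=\widetilde M+\big(I-M(\omega+\Delta)\big)^{-1}\cE .
\end{equation}

\subsubsection{Gaussian integration by parts}
Write $\partial_e=\partial/\partial W_e$. For a smooth matrix function $B$ of $W$, define
\[
\underline{\av{\cW B}}=\sum_e\big(W_e-n^{-1}\partial_e\big)\av{J_eB}.
\]
Meyer's inequality \cite[Section 1.5]{Nu} states the following. For a standard Gaussian vector $g$, a smooth vector field $u$ and $q\ge2$, the $L^q$ norm of $\sum_e(g_eu_e-\partial u_e/\partial g_e)$ is at most $C_q$ times the $L^q$ norm of $\|u\|+\hs{\nabla u}$. The constant does not depend on the dimension. Therefore
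\begin{equation}\label{e:meyer}
\big\|\underline{\av{\cW B}}\big\|_{L^q}\le C_q\Big\|n^{-3/2}\hs B+n^{-2}\Big(\sum_e\hs{\partial_eB}^2\Big)^{1/2}\Big\|_{L^q}.
\end{equation}
Put $\cT[Z]=P_1Z^{\top}P_2+P_2Z^{\top}P_1$. We have $\partial_eG=-GJ_eG$ and
\[
\sum_eJ_eZJ_e=n\cS[Z]+\cT[Z],\qquad \sum_e\hs{Z_1J_eZ_2}^2\le4\hs{Z_1}^2\hs{Z_2}^2 .
\]
Thus, for deterministic $Z$,
\begin{equation}\label{e:under}
\av{Z(\cW+\cS[G])G}=\underline{\av{\cW GZ}}-n^{-1}\av{Z\cT[G]G}.
\end{equation}
Combining \eqref{e:meyer} and \eqref{e:under}, for deterministic $g_1\ge\sqrt n$ and $g_2$,
\begin{equation}\label{e:err}
\hs G\prec g_1,\quad \hs{GZ}\prec g_2\qquad\Longrightarrow\qquad \av{Z\cE}\prec n^{-2}g_1g_2 .
\end{equation}
By a net in $\fD$, we may apply this to the random matrix $Z(I-M(\omega+\Delta))^{-1}$ in place of $Z$ on the event $\|\Delta\|\le\varrho$. The bounds $g_1,g_2$ stay the same up to constants.

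\subsubsection{Local laws}
We write $\prec_\delta$ and $O_\delta$ for stochastic domination up to a factor $n^{C\delta}$ with an absolute constant $C$. For $\nu\in[n^{-1/6},1]$, a deterministic matrix $Z$ has \emph{size $\nu$} if $\|Z\|\le C$ and $\av{|Z|}\le C\nu^2$. This property is preserved under multiplication by bounded deterministic matrices.

\begin{lemma}\label{l:one}
Let $w\in\mathbf D$, let $\Theta=\av{V\Delta}/\av{VU}$, and let $Z$ have size $\nu$. Then
\begin{gather*}
\Theta\prec_\delta n^{-1/3},\qquad \Delta=\Theta U+O_\delta(n^{-2/3}),\qquad \hs{GZ}+\hs{ZG}\prec_\delta\nu n^{2/3},\\
\av{Z(G-M)}=\Theta\av{ZV}+O_\delta(\nu n^{-2/3}).
\end{gather*}
\end{lemma}
\begin{proof}
By conjugation we may assume $\eta=\im w>0$. Fix $\re w$, and let $\eta$ range over $[n^{-3/4},\eta_0]$. We have $\hs G^2=n\eta^{-1}\im\av G$. Also $\im\av G\le2\|\Delta\|$, because $M$ is real.

Suppose that $\im\av G\prec\psi$ for a deterministic $\psi\ge\eta$. On the event $\|\Delta\|\le\varrho$, \eqref{e:solved} and \eqref{e:err} show that the error in Lemma \ref{l:stab} satisfies $\|\varepsilon\|\prec\psi/(n\eta)$. Hence, on that event,
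\begin{equation}\label{e:self}
\|\Delta\|^2+\|\Delta-\Theta U\|\le C\|\omega\|+O_\prec\big(\psi/(n\eta)\big).
\end{equation}

By Lemma \ref{l:init}, $\|\Delta\|<\varrho$ at $\eta_0$ with high probability. Suppose that this holds at some height $\eta_1$. Since $\eta\im\av G$ increases with $\eta$, we may take $\psi=n^\delta$ on $[\eta_1n^{-\delta},\eta_1]$. On this interval $\varepsilon=o(1)$, so $\|\Delta\|\le\varrho$ implies $\|\Delta\|\le\varrho/2$. By continuity, $\|\Delta\|\le\varrho/2$ on the whole interval. After finitely many such steps, \eqref{e:self} holds without restriction down to $\eta=n^{-3/4}$.

Now let $w\in\mathbf D$, so that $\|\omega\|\le Cn^{-2/3}$. Then \eqref{e:self} improves a bound $\psi$ to $n^{-1/3}+(\psi/(n\eta))^{1/2}$. Iterating, we may take $\psi=n^{-1/3}+(n\eta)^{-1}$. This proves the first two claims, and gives $\hs G\prec_\delta n^{2/3}$ and $\widetilde M=M+\Theta V+O_\delta(n^{-2/3})$. By \eqref{e:solved} and \eqref{e:err}, the last claim holds for $\nu=1$.

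Apply that case to $ZZ^*$, at $w$ and at $\bar w$. It gives
\[
\hs{GZ}^2=n\eta^{-1}\av{ZZ^*\im G}\prec_\delta n^{5/3}\big(\nu^2n^{-1/3}+n^{-2/3}\big)\le2\nu^2n^{4/3}.
\]
The same argument applies to $ZG$. With this bound, \eqref{e:solved} and \eqref{e:err} give the last claim for general $\nu$.
\end{proof}

\begin{lemma}\label{l:two}
Let $G=G(w)$ and $G'=G(w')$ with $w,w'\in\mathbf D$. If $Z$ has size $\nu$ and $\av{ZUV}=0$, then $\av{Z\cT[G']G}\prec_\delta\nu$.
\end{lemma}
\begin{proof}
Let $T=G'Z_2G$ with a bounded deterministic $Z_2\in\fD$, and let $Z_1$ have size $\nu$. Lemma \ref{l:one} and $\|G'\|\le n^{2/3+2\delta}$ give
\[
\av{Z_1T}\prec_\delta\nu n^{1/3},\qquad \hs T\prec_\delta n^{4/3},\qquad \hs{TZ_1}\prec_\delta\nu n^{4/3}.
\]
Put $Z_3=Z_1M$. By \eqref{e:basic} for $G'$,
\[
\av{Z_1T}=\av{Z_3Z_2G}+\av{Z_3(\omega'+\Delta')T}-\av{Z_3(\cW+\cS[G'])T}.
\]
The first two terms are $O_\delta(\nu)$. Since $\partial_eT=-G'J_eT-TJ_eG$,
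\[
\underline{\av{\cW TZ_3}}=\av{Z_3(\cW+\cS[G'])T}+\av{Z_3\cS[T]G}+n^{-1}\av{Z_3\cT[G']T}+n^{-1}\av{Z_3\cT[T]G}.
\]
The left side, by \eqref{e:meyer}, and the last two terms, by the Cauchy--Schwarz inequality, are all $O_\delta(\nu)$. Indeed,
\[
n^{-3/2}\hs{TZ_3}+n^{-2}\hs{G'}\hs{TZ_3}+n^{-2}\hs T\hs{GZ_3}\prec_\delta\nu .
\]
Moreover, $\cS[T]=O_\delta(n^{1/3})$ and $\av{Z_3P_k(G-M)}\prec_\delta\nu n^{-1/3}$. We conclude that
\[
\av{Z_1T}=\av{Z_1M\cS[T]M}+O_\delta(\nu).
\]

Taking $Z_1=P_1,P_2$ gives $(I-\cL)\cS[T]=O_\delta(1)$. By Lemma \ref{l:def}, $\cS[T]=U\av{UT}/\av{UV}+O_\delta(1)$. Therefore
\[
\av{Z_1G'Z_2G}=\frac{\av{Z_1V}}{\av{UV}}\av{UG'Z_2G}+O_\delta(\nu).
\]
Apply the same formula, with $\nu=1$, to $\av{UG'Z_2G}=\av{Z_2GUG'}$. With $\Upsilon=\av{UGUG'}/\av{UV}^2$, this yields
\[
\av{Z_1G'Z_2G}=\Upsilon\av{Z_1V}\av{Z_2V}+O_\delta(\nu).
\]
Since $G'$ is symmetric, $\av{Z\cT[G']G}=\av{ZP_1G'P_2G}+\av{ZP_2G'P_1G}$. Its main term is
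\[
\Upsilon\big(\av{ZP_1V}\av{P_2V}+\av{ZP_2V}\av{P_1V}\big)=\Upsilon\av{Z\cS[V]V}=\Upsilon\av{ZUV}=0 .\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{t:gdm}}
Consider the deformations $\cA_s=e^s\cA\in\fA$ for $s\in[-3\log n,0]$. Let $E=E_*(\cA_s)+\kappa$ with $\kappa$ fixed. A dot denotes $\dd/\dd s$, and $M,U,V$ refer to $\cA_s$. Put
\[
Q=\dot\cH=\cA_s-\dot E_*P_1,\qquad \nu=n^{-\epsilon_A/2}.
\]
Differentiating \eqref{e:mde} gives $\dot M=-M(Q-\cS[\dot M])M$. Take $\av{U\,\cdot\,}$ and use $\av{V\cS[\dot M]}=\av{U\dot M}$. The result is
\begin{equation}\label{e:orth}
\av{VQ}=0 .
\end{equation}
In particular $|\dot E_*|\le C\nu^2$. By Lemma \ref{l:def}, the matrix $QM$ has size $\nu$.

By \eqref{e:orth}, $\cS[MQM]$ belongs to $\fD_\perp$, and its norm is $O(\nu^2)$. So there is $q\in\fD$ of norm $O(\nu^2)$ with $(I-\cL)q=\cS[MQM]$. We may add a multiple of $U$ to $q$. Since $\av{(UM)^3}\ge c$, we can do this so that still $q=O(\nu^2)$ and
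\[
Z:=(Q+q)M\ \text{ has size }\nu,\qquad \av{ZUV}=0,\qquad Q=(Q+q)-\cS[MZ].
\]
The last identity, \eqref{e:basic} and \eqref{e:under} give
\[
\av{Q(G-M)}=\av{Z\omega G}+\av{Z\Delta(G-M)}-\underline{\av{\cW GZ}}+n^{-1}\av{Z\cT[G]G}.
\]
For $w\in\mathbf D$, Lemma \ref{l:one} shows that
\[
\av{Z\omega G}=\av{Z\omega M}+O_\delta(\nu/n),\qquad \av{Z\Delta(G-M)}=\Theta^2\av{ZUV}+O_\delta(\nu/n)=O_\delta(\nu/n).
\]
The last term is $O_\delta(\nu/n)$ by Lemma \ref{l:two}.

By \eqref{e:HS}, $\dot\cN=n\int\av{Q(G-M)}\,\dd\mu$. The term $\av{Z\omega M}$ is affine in $w$, so it integrates to zero. Hence
\[
\frac{\dd}{\dd s}\E F(\cN)=-n\int_{\mathbf D}\E\Big[F'(\cN)\,\underline{\av{\cW GZ}}\Big]\dd\mu(w)+O(\nu n^{C\delta}).
\]
We have $\partial_e\cN=\int\tr(G'J_e)\,\dd\mu(w')$ and $\sum_e\tr(G'J_e)J_e=2\cT[G']$. Gaussian integration by parts gives
\[
n\,\E\Big[F'(\cN)\,\underline{\av{\cW GZ}}\Big]=2\int\E\big[F''(\cN)\av{Z\cT[G']G}\big]\dd\mu(w'),
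\]
which is $O(\nu n^{C\delta})$ by Lemma \ref{l:two}. For $\delta$ small, $\E F(\cN)$ therefore changes by $o(1)$ along the whole path.

At $s=-3\log n$, the matrix $\cH$ is within $O(n^{-2})$ in norm of the matrix with $\cA=0$ and $E=\lambda_-+\kappa$. This changes $\cN$ by $O(n^{-1}\ell^{-1})=o(1)$. Lemma \ref{l:count}, used with $\kappa=x\tau_n$ and with $\kappa=x\tau_n-C\ell$, now reduces the theorem to the case $\cA=0$. \qed

\subsection{Proofs for Green function comparison}\label{p:gfc}
\subsubsection{Proof of Theorem \ref{t:ll}}
The terms of \eqref{e:add} with $e\in\Psi$ form a deformation $\cA_\Psi$. Put $M=(\cA_\Psi+a_0P_1-b_0P_2)^{-1}$. By Lemma \ref{l:def}, $\|M\|\le C$. This matrix is block diagonal along the components of $\Psi$, so its blocks have bounded size.

Let $\mathcal X=\sum_{e\notin\Psi}x_eJ_e$ and $\mathcal D=\sum_{e=(i,j)\notin\Psi}d_e\mathbf e_j\mathbf e_j^*-P_2$. Put $\omega=(E-\lambda_-)P_1+wI$ and $\Delta=\cS[G-M_0]$. Since $a_0P_1-b_0P_2=-\lambda_-P_1-P_2-\cS[M_0]$, we have
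\begin{equation}\label{e:two}
\cE:=G-M-M(\omega+\Delta)G=-M(\mathcal X+\cS[G]-\mathcal D)G .
\end{equation}
Write $\|Z\|_{\max}=\max_{u,v}|Z_{uv}|$.

\medskip\noindent\textbf{I. The error term.} We claim that, for $|\re w|\le\ell$ and $n^{-3/4}\le\eta=\im w\le\eta_0$,
\begin{equation}\label{e:claim}
\|G\|_{\max}\prec n^\delta\qquad\Longrightarrow\qquad\|\cE\|_{\max}\prec n^{-\epsilon_1/4}.
\end{equation}
Fix $u,v$, and put $\Xi=\cE_{uv}$. For $e\notin\Psi$, regard $G$ and $\Xi$ as functions of $(x_e,d_e)\in\mathbf B$. By a Neumann series, $\|G\|_{\max}\prec n^\delta$ holds throughout $\mathbf B$. By the first expression in \eqref{e:two}, the first and second derivatives of $\Xi$ are then $O_\prec(n^{C\delta})$ on $\mathbf B$. In particular,
\[
\sup_{\mathbf B}|\Xi|\le|\Xi|+O_\prec(\psi),\qquad \psi:=n^{-\epsilon_1+C\delta}.
\]
For a smooth function $\varphi$ of $(x_e,d_e)$, Taylor's formula at the origin and $\E|x_e|^3+\E|x_e|d_e\le Cn^{-1-\epsilon_1}$ give
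\begin{equation}\label{e:stein}
\E[x_e\varphi]=n^{-1}\E\,\partial_x\varphi+O(n^{-1-\epsilon_1})\,\E\sup_{\mathbf B}\big(|\nabla\varphi|+|\nabla^2\varphi|\big).
\end{equation}

Fix an integer $q\ge2$, and write $\E|\Xi|^{2q}=\E[\Xi\cdot\Xi^{q-1}\bar\Xi^q]$. For the first factor we use the second expression in \eqref{e:two}. By \eqref{e:bern},
\[
\Xi=-\sum_{u'}M_{uu'}\Big(\sum_k\mathcal X_{u'k}G_{kv}+\cS[G]_{u'u'}G_{u'v}\Big)+O_\prec(\psi).
\]
The sum over $u'$ has a bounded number of terms, and $k$ runs over the part of the index set not containing $u'$.

Apply \eqref{e:stein} to the entry $e=\{u',k\}$, with $\varphi=G_{kv}\Xi^{q-1}\bar\Xi^q$. We have
\[
\partial_xG_{kv}=-G_{kk}G_{u'v}-G_{ku'}G_{kv}.
\]
After summation over $k$, the first term cancels $\cS[G]_{u'u'}G_{u'v}$. The only exceptions are the at most $2k_0$ indices $k$ with $e\in\Psi$, which cost $O_\prec(n^{2\delta-1})$. Every other term of $\partial_x\varphi$ contains a factor $G_{kv}$, and
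\[
\frac1n\sum_k|G_{kv}|\le C\Big(\frac{\im G_{vv}}{n\eta}\Big)^{1/2}\prec n^{\delta-1/8}\le\psi .
\]
Enlarging the absolute constant in $\psi$, we obtain
\[
\E|\Xi|^{2q}\prec\psi\sum_{m=1}^3\E(|\Xi|+\psi)^{2q-m}.
\]
By Young's inequality, $\|\Xi\|_{L^{2q}}\prec\psi^{1/3}$. Since $q$ is arbitrary and $\delta$ is small, \eqref{e:claim} follows.

\medskip\noindent\textbf{II. Induction on scales.} On the event $\|\Delta\|\le\varrho$, formula \eqref{e:solved} holds with the present $M$. The matrix $(I-M(\omega+\Delta))^{-1}$ is bounded and has blocks of bounded size. So
\[
\|G-\widetilde M\|_{\max}\le C\|\cE\|_{\max}.
\]
The matrix $\widetilde M$ is bounded, and it coincides with $(M_0^{-1}-\omega-\Delta)^{-1}$ outside $2|\Psi|$ indices. Hence Lemma \ref{l:stab} applies with $\cA=0$ and $\|\varepsilon\|\le C(\|\cE\|_{\max}+n^{-\epsilon_1})$. It gives
\begin{equation}\label{e:step}
\|\Delta\|+\|G-M\|_{\max}\le C\big(\|\omega\|+\|\cE\|_{\max}+n^{-\epsilon_1}\big)^{1/2}
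\end{equation}
whenever $\|\Delta\|\le\varrho$ and $\|\cE\|_{\max}\le1$.

At $\eta_0$ we have $\|G\|_{\max}\le C$, and $\|\Delta\|\le\varrho/2$ with high probability by Lemma \ref{l:init}. Suppose that both bounds hold at height $\eta_1$. The Ward identity gives $|\partial_\eta G_{uv}|\le\|G\|_{\max}/\eta$. So $\|G\|_{\max}\le Cn^\delta$ on $[\eta_1n^{-\delta},\eta_1]$, and \eqref{e:claim} applies on this interval. As before, $\|\Delta\|\le\varrho$ implies $\|\Delta\|\le\varrho/2$ there. By continuity and \eqref{e:step}, both bounds extend to the whole interval.

Finitely many steps reach $\mathbf D$. There $\|\omega\|\le Cn^{-\epsilon_0/2}$, and the theorem follows from \eqref{e:claim} and \eqref{e:step}. \qed

\subsubsection{Proof of Theorem \ref{t:gfc}}
For a position $e$, put
\[
l=n^{-1/2}\xi_e\one(|\xi_e|\le n^{\epsilon_l}),\qquad h=n^{-1/2}\xi_e\one(|\xi_e|>n^{\epsilon_l}),\qquad g=\sqrt t\,W_e .
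\]
The matrices $R$ and $R_G$ arise from the pairs
\[
(x_e,d_e)=(l+h,\ l^2+h^2)\qquad\text{and}\qquad(x_e,d_e)=(g+h,\ t/n+h^2),
\]
respectively. We condition on $|W_e|\le n^{-1/2}\log n$ for every $e$. This changes probabilities and $\E g^2$ by less than any power of $n$. In both models $D\ge1/2$ with high probability, by the lower tail bound for sums of independent nonnegative variables. By Lemma \ref{l:count}, it suffices to show that $\E F(\cN)$ differs by $o(1)$ between the two models.

We replace the pairs one at a time. Consider the step at $e$. Let $\varphi(x,d)$ be the value of $F(\cN)$ when the pair at $e$ is $(x,d)$. The function $\varphi$ depends only on the other pairs.

\medskip\noindent\textbf{I. Derivatives.} Fix any point $(x_0,d_0)$ with $d_0\ge0$ and place it at $e$. Condition on the labels of the other positions, and on the pairs at the labelled positions. By Lemma \ref{l:label} and Assumption \ref{a:xi}, with probability $1-O(n^{-5})$ the resulting matrix is admissible, with graph $\Psi\cup\{e\}$. Theorem \ref{t:ll} and a Neumann series then give $\|G-M\|_{\max}\le Cn^{-\epsilon_1/9}$ for all $w\in\mathbf D$ and all $(x,d)\in(x_0,d_0)+\mathbf B$.

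By \eqref{e:HS}, a derivative of $\cN$ of order one to four in $(x,d)$ is the integral against $\mu$ of a fixed polynomial in $G_{ii},G_{ij},G_{jj}$. Since $\int\dd\mu=0$, we may subtract the value of this polynomial at $M$. Consequently, outside an event of probability $O(n^{-5})$,
\begin{equation}\label{e:der}
\max_{1\le k\le4}\ \sup_{(x_0,d_0)+\mathbf B}|\nabla^k\varphi|\le C\gamma,\qquad \gamma:=n^{-\epsilon_1/9}.
\end{equation}
On the exceptional event we use only $0\le\varphi\le1$.

\medskip\noindent\textbf{II. Moment matching.} At most one of $l,h$ is nonzero. So the change at this step is the expectation of
\begin{equation}\label{e:swap}
\big[\varphi(l,l^2)-\varphi(0,0)\big]-\big[\varphi(h+g,\ h^2+t/n)-\varphi(h,h^2)\big].
\end{equation}
Put $\mathsf L=\frac12\partial_x^2+\partial_d$. Suppose that \eqref{e:der} holds at the origin. By symmetry, $\E l^2=t/n$ and $\E l^4\le n^{2\epsilon_l-2}$, the first bracket has mean
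\[
\frac tn\,\mathsf L\varphi(0,0)+O(\gamma n^{2\epsilon_l-2}).
\]
For $|h|\le n^{-\epsilon_h}$, the mean of the second bracket over $g$ is $\frac tn\mathsf L\varphi(h,h^2)+O(\gamma n^{-2})$. We have $\E h^2\le1/n$ and $\Pp(|h|>n^{-\epsilon_h})\le1/n$. Since $h$ is symmetric, it follows that
\[
\E_h\big[\mathsf L\varphi(h,h^2)\one(|h|\le n^{-\epsilon_h})\big]=\mathsf L\varphi(0,0)+O(\gamma/n).
\]
So the terms containing $\mathsf L\varphi(0,0)$ cancel.

It remains to treat the second bracket on the event $|h|>n^{-\epsilon_h}$, which has probability at most $1/n$. For each such value of $h$, apply \eqref{e:der} at $(x_0,d_0)=(h,h^2)$. The mean of the bracket is then $O(\gamma/n+n^{-5})$.

Altogether, \eqref{e:swap} has expectation $O(\gamma n^{2\epsilon_l-2})$. There are $np$ steps, and $\gamma n^{2\epsilon_l}\to0$. \qed

\subsection{Proofs for the random edge}\label{p:edge}
We now prove Theorem \ref{t:edge}. Let $A_j$ be the columns of $A$, and put
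\[
y_j=\frac{A_j}{(1+\|A_j\|^2)^{1/2}},\qquad r_{ij}=\frac{\xi_{ij}^2}{n+\xi_{ij}^2},\qquad \vartheta_+=\vartheta+n^{-1/6}.
\]
Thus $\tau_n+s_n\asymp n^{-1/2}\vartheta_+$. We use the following facts repeatedly:
\begin{itemize}
\item The vectors $y_j$ are i.i.d., their law is invariant under signed permutations, and $\|y_j\|\le1$.
\item We have $y_{ij}^2\le2r_{ij}$, where the $r_{ij}$ are independent, $\E r_{ij}\le1/n$ and $\E r_{ij}^2=\vartheta/n$.
\end{itemize}
Write $\E_j$ for the expectation over the $j$th column of $(\xi_{ij})$.

The upper left block of $M(a,b)$ is
\[
K=\Big(a+\sum_j\frac{A_jA_j^*}{b+\|A_j\|^2}\Big)^{-1}.
\]
On $\mathcal O$ it is bounded and has nonnegative Hermitian part. Up to an additive term that does not depend on $(a,b)$, and hence does not affect the edge, $\Phi_\cA$ equals
\[
\Phi=\frac1n\log\det K^{-1}+\frac1n\sum_j\log\frac{b+\|A_j\|^2}{1+\|A_j\|^2}.
\]
A superscript $(j)$ or $(jk)$ indicates that the corresponding columns are omitted. The rank one formulas give
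\begin{equation}\label{e:inc}
n\Phi-n\Phi^{(j)}=\log u_j,\qquad K=K^{(j)}-\frac{K^{(j)}y_jy_j^*K^{(j)}}{u_j},\qquad u_j=b+y_j^*\big(K^{(j)}-(b-1)I\big)y_j .
\end{equation}
Since $u_j=b(1-\|y_j\|^2)+\|y_j\|^2+y_j^*K^{(j)}y_j$, we have $\re u_j\ge1$ and $|u_j|\le C$.

\subsubsection{Linearization of the edge}
Let $\bar\Phi=\E\Phi$ and $H=\Phi-\bar\Phi$. Let $\bar b(a)$, $\bar\zeta(a)$ and $\bar a$ be the functions \eqref{e:curve} and the critical point for $\bar\Phi$, so that $\lambda^\circ=\bar\zeta(\bar a)$. By \eqref{e:inc} and the Efron--Stein inequality, $\E|H|^2\le C/n$ on $\mathcal O$. By Cauchy's formula, $H$ and its derivatives are $O_{\Pp}(n^{-1/2})$, uniformly on smaller polydiscs.

Linearizing \eqref{e:curve} and using that the maximum of $\bar\zeta$ is nondegenerate, we get
\[
E_*(\cA)-\lambda^\circ=H_b+\frac{\bar\Phi_{bb}}{1-\bar\Phi_{ab}}H_a+O_{\Pp}(n^{-1}),
\]
where the right side is evaluated at $(\bar a,\bar b(\bar a))$. The equation $\bar\zeta'(\bar a)=0$ reads $\bar\Phi_{bb}\bar b'=1-\bar\Phi_{ab}$. Therefore
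\begin{equation}\label{e:lin}
E_*(\cA)-\lambda^\circ=\frac1{\bar b'(\bar a)}\,\frac{\dd}{\dd a}H(a,\bar b(a))\Big|_{a=\bar a}+O_{\Pp}(n^{-1}),\qquad \frac1{\bar b'(\bar a)}=-\lambda_-+o(1).
\end{equation}
From now on $a\in\mathcal O_1$ and $b=\bar b(a)$. This means that $b-1=\E\av K$.

\subsubsection{Cancellation of the first order terms}
Put $T=K^{(j)}-(b-1)I$. Its law is invariant under conjugation by signed permutations. By \eqref{e:inc} and the choice of $b$,
\[
\E T_{11}=\E\av T=O(1/n).
\]
The Efron--Stein inequality gives $\E|\av T|^2\le C/n$.

For a bounded deterministic matrix $Z$, Khintchine's inequality gives
\[
\E|(Zy_k)_1|^4\le C\,\E\Big(\sum_i|Z_{1i}|^2r_{ik}\Big)^2\le C(\vartheta/n+n^{-2}).
\]
With \eqref{e:inc} and the Efron--Stein inequality again, this yields $\E|T_{11}|^2\le C(\vartheta+1/n)$. Exchangeability and the bounds on $\av T$ and $\hs T$ give
\[
|\E T_{11}\bar T_{22}|+\E|T_{12}|^2\le C/n.
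\]

Now fix $y$ with $\|y\|\le1$. By sign invariance, $\E\,y^*Ty=O(1/n)$ and
\begin{equation}\label{e:quad}
\E|y^*Ty|^2=\sum_{i,k}y_i^2y_k^2\,\E T_{ii}\bar T_{kk}+2\sum_{i\ne k}y_i^2y_k^2\,\E|T_{ik}|^2\le C\big(\vartheta\|y\|_4^4+1/n\big).
\end{equation}
Taylor's formula in the half plane $\re u\ge1$ gives
\begin{equation}\label{e:first}
\big|\E[\log u_j\mid y_j]-\log b\big|+\big|\E[u_j^{-1}\mid y_j]-b^{-1}\big|\le C\big(\vartheta\|y_j\|_4^4+1/n\big).
\end{equation}
We have $\E\|y_j\|_4^8\le\E\|y_j\|_4^4\le4\vartheta$. Hence the first order Hoeffding projections of $n\Phi$ satisfy
\begin{equation}\label{e:proj}
\sum_j\operatorname{Var}\big(\E[n\Phi\mid y_j]\big)\le C(n\vartheta^3+1/n)=o(n\vartheta_+^2).
\end{equation}

The same estimate locates $\lambda^\circ$. Let $a$ be real and put $m=b-1$. The Schur complement formula and the identity $KK^{-1}=I$ give
\[
\Phi_b=\frac1n\sum_j\frac{1-\|y_j\|^2}{u_j},\qquad 1-a\av K=\frac1n\sum_j\frac{y_j^*K^{(j)}y_j}{u_j}=\frac1n\sum_j\Big(1-\frac{b-m\|y_j\|^2}{u_j}\Big).
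\]
Take expectations using \eqref{e:first}, and put $\rho=\E\|y_1\|^2$. Up to errors $O(\vartheta^2+1/n)$, we find $\bar\Phi_b=\phi(1-\rho)/b$ and $a=1/m-\phi\rho/b$. Thus
\[
\bar\zeta(a)=-\frac1m+\frac\phi{1+m}+O(\vartheta^2+1/n).
\]
As $a$ ranges over the real diameter of $\mathcal O_1$, the number $m=1/a+o(1)$ passes through $1/a_0$. At that point the main term attains its maximum $\lambda_-$. This proves the first claim of Theorem \ref{t:edge}.

\subsubsection{The second order terms}
Fix $j\ne k$, and write $K'=K^{(jk)}$. Put
\[
v=y_j^*K'y_k,\qquad \hat u_j=b+y_j^*(K'-(b-1)I)y_j,
\]
and define $\hat u_k$ in the same way. By \eqref{e:inc},
\[
\mathsf d_{jk}:=n\big(\Phi-\Phi^{(j)}-\Phi^{(k)}+\Phi^{(jk)}\big)=-\frac{v^2}{\hat u_k}\int_0^1\frac{\dd s}{\hat u_j-sv^2/\hat u_k}.
\]
The denominator in the integral interpolates between $\hat u_j$ and $u_j$, so its real part is at least one.

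Replace $K'$ by $a^{-1}I$ and $b$ by $\hat b=1+1/a$. Then $v$ becomes $v_0=y_j^*y_k/a$, both $\hat u_j$ and $\hat u_k$ become $\hat b$, and $\mathsf d_{jk}$ becomes
\[
\mathsf k_{jk}(a)=\log\Big(1-\frac{(y_j^*y_k)^2}{(1+a)^2}\Big).
\]
The denominators again have real part at least one. Therefore
\begin{equation}\label{e:dk}
|\mathsf d_{jk}-\mathsf k_{jk}|\le C|v^2-v_0^2|+C|v_0|^2\big(|\hat u_j-\hat b|+|\hat u_k-\hat b|\big).
\end{equation}

For a bounded $Z$ independent of $(y_j,y_k)$, two applications of Khintchine's inequality give
\begin{equation}\label{e:four}
\E_j\E_k|y_j^*Zy_k|^4\le C\,\E_j\E_k\Big(\sum_{i,i'}|Z_{ii'}|^2r_{ij}r_{i'k}\Big)^2\le C\hs Z^2\Big(\frac{\vartheta^2}{n^2}+\frac1{n^3}\Big)\le C\av{Z^*Z}\frac{\vartheta_+^2}n .
\end{equation}
Take $Z=K'-a^{-1}I$. By the resolvent identity, $\E\av{Z^*Z}\le C\E\av{|Z|}\le C\E\|y_1\|^2=o(1)$. Applying \eqref{e:four} to $K'\pm a^{-1}I$ and using the Cauchy--Schwarz inequality, we get
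\[
\E|v^2-v_0^2|^2=o(\vartheta_+^2/n).
\]
Next, $\hat u_j-\hat b=(b-\hat b)(1-\|y_j\|^2)+y_j^*Zy_j$, and $b-\hat b=o(1)$. The expansion in \eqref{e:quad} shows that $\E|y^*Zy|^2\le C\E\av{Z^*Z}=o(1)$, uniformly in $\|y\|\le1$. Also, $Z$ is independent of $(y_j,y_k)$, and $\E|v_0|^4\le C\vartheta_+^2/n$ by \eqref{e:four}. So \eqref{e:dk} gives
\begin{equation}\label{e:close}
\E|\mathsf d_{jk}-\mathsf k_{jk}|^2=o(\vartheta_+^2/n).
\end{equation}

Write $\Pi_{jk}=(1-\E_j)(1-\E_k)$. For any square integrable function $\Xi$ of the columns, orthogonality of the Hoeffding decomposition implies
\[
\operatorname{Var}\Xi\le\sum_j\operatorname{Var}\big(\E[\Xi\mid\text{column }j]\big)+\sum_{j<k}\E|\Pi_{jk}\Xi|^2 .
\]
Take $\Xi=nH-\sum_{j<k}\Pi_{jk}\mathsf k_{jk}$. It is centered, it has the same first order projections as $nH$, and $\Pi_{jk}\Xi=\Pi_{jk}(\mathsf d_{jk}-\mathsf k_{jk})$. By \eqref{e:proj} and \eqref{e:close}, $\E|\Xi|^2=o(n\vartheta_+^2)$, uniformly in $a$. By Cauchy's formula, the same bound holds for its derivative at $\bar a$.

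Since $\bar a=a_0+o(1)$ and $1+a_0=\sqrt\phi$,
\[
\mathsf k_{jk}'(\bar a)=2\phi^{-1/2}\,\sg\big((y_j^*y_k)^2\big)+o(1)\,(y_j^*y_k)^2 .
\]
Terms with different pairs $\{j,k\}$ are orthogonal. So \eqref{e:lin} and \eqref{e:four} give
\begin{equation}\label{e:U}
E_*(\cA)-\lambda^\circ=-\frac{2\lambda_-}{n\sqrt\phi}\sum_{j<k}\Pi_{jk}\,\sg\big((y_j^*y_k)^2\big)+o_{\Pp}(n^{-1/2}\vartheta_+).
\end{equation}

\subsubsection{Reduction to independent rows}
We claim that
\begin{equation}\label{e:rows}
\E\Big|\sg\big((y_j^*y_k)^2\big)-\sum_i\sg(r_{ij}r_{ik})\Big|^2=o(\vartheta_+^2/n).
\end{equation}
Note that $\vartheta_+^2/n\ge n^{-4/3}$.

Put $z_i=y_{ij}y_{ik}$, and condition on the numbers $|z_i|$. The signs are then independent and symmetric. Let $|z_{i_*}|$ be the largest of these numbers, and put $S=\sum_{i\ne i_*}z_i$. The function $\sg$ is Lipschitz on $[0,1]$ and vanishes at zero, so
\[
\Big|\sg\big((y_j^*y_k)^2\big)-\sum_i\sg(z_i^2)\Big|\le C\Big(|z_{i_*}S|+S^2+\sum_{i\ne i_*}z_i^2\Big).
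\]
The conditional mean square of the right side is at most $C\sum_{i\ne i'}z_i^2z_{i'}^2$. The expectation of this bound is $O(n^{-2})$.

Next, we have
\[
|\sg(z_i^2)-\sg(r_{ij}r_{ik})|\le C\big(|y_{ij}^2-r_{ij}|\,r_{ik}+r_{ij}\,|y_{ik}^2-r_{ik}|\big).
\]
The definition of $y_j$ gives
\[
|y_{ij}^2-r_{ij}|\le Cr_{ij}\Big(1-t+\min\Big\{1,\sum_{i'\ne i}A_{i'j}^2\Big\}\Big)+n^{2\epsilon_l-1}.
\]
The factor in parentheses is bounded, independent of $r_{ij}$, and tends to zero in probability. Hence $\E|y_{ij}^2-r_{ij}|^2\le o(\vartheta/n)+Cn^{4\epsilon_l-2}$.

Expand the square of $\sum_i|\sg(z_i^2)-\sg(r_{ij}r_{ik})|$. The diagonal terms contribute $o(\vartheta^2/n)+O(n^{4\epsilon_l-2})$. The other terms contribute $O(n^{-2})$, because $y_{ij}^2\le2r_{ij}$. This proves \eqref{e:rows}.

By \eqref{e:U}, \eqref{e:rows} and orthogonality,
\[
E_*(\cA)-\lambda^\circ=-\frac{2\lambda_-}{n\sqrt\phi}\sum_{i=1}^n\Sigma_i+o_{\Pp}(n^{-1/2}\vartheta_+),\qquad \Sigma_i=\sum_{j<k}\Pi_{jk}\,\sg(r_{ij}r_{ik}).
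\]
The variables $\Sigma_i$ are i.i.d.\ and centered. Since $0\le\sg(rr')\le Crr'$,
\[
\E\Sigma_1^2=\binom p2\Big(\E\,\sg(rr')^2+O(\vartheta n^{-3}+n^{-4})\Big).
\]
So the variance of the main term is $s_n^2+o(\vartheta_+^2/n)$. This settles the case $\theta=0$.

If $\theta>0$, then $\vartheta\ge cn^{-1/6}$ and $\E\Sigma_1^2\asymp\vartheta^2$. Moreover,
\[
|\Pi_{jk}\sg(r_{ij}r_{ik})|\le C(r_{ij}+1/n)(r_{ik}+1/n),\qquad\text{so}\qquad|\Sigma_1|\le C\Big(1+\sum_jr_{1j}\Big)^2 .
\]
The last sum consists of independent variables in $[0,1]$ with bounded total mean, so all its moments are bounded. Therefore
\[
\frac{n\,\E\Sigma_1^4}{(n\,\E\Sigma_1^2)^2}\le\frac C{n\vartheta^4}\le Cn^{-1/3}.
\]
Lyapunov's central limit theorem completes the proof of Theorem \ref{t:edge}. \qed

\begin{thebibliography}{99}
\bibitem{Ag} A. Aggarwal. Bulk universality for generalized Wigner matrices with few moments. \emph{Probab. Theory Related Fields} 173 (2019).
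\bibitem{BS} Z. Bai and J. W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.
\bibitem{BLX} Z. Bao, J. Lee and X. Xu. Phase transition for the smallest eigenvalue of covariance matrices. arXiv:2308.09581.
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. Tracy--Widom law for the extreme eigenvalues of sample correlation matrices. \emph{Electron. J. Probab.} 17 (2012).
\bibitem{BK} F. Benaych-Georges and A. Knowles. Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.
\bibitem{CL} G. Chen and X. Lyu. Tracy--Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388 (2021).
\bibitem{FS} O. N. Feldheim and S. Sodin. A universality result for the smallest eigenvalues of certain sample covariance matrices. \emph{Geom. Funct. Anal.} 20 (2010).
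\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem{HHS} J. Heiny, X. Hu and F. Seo. Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.
\bibitem{HM} J. Heiny and T. Mikosch. Almost sure convergence of the largest and smallest eigenvalues of high-dimensional sample correlation matrices. \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{HLY} J. Huang, B. Landon and H.-T. Yau. Transition from Tracy--Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 48 (2020).
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{LS} J. O. Lee and K. Schnelli. Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} 26 (2016).
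\bibitem{LLLXZ} Y. Li, Z. Lin, Y. Liu, J. Xie and H. Zhao. Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.
\bibitem{LPXZ} Y. Li, G. Pan, J. Xie and W. Zhou. Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv preprint, September 2024.
\bibitem{LPZZ} Z. Lin, G. Pan, H. Zhao and W. Zhou. Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731.
\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{PY} N. S. Pillai and J. Yin. Edge universality of correlation matrices. \emph{Ann. Statist.} 40 (2012).
\bibitem{Ti} K. Tikhomirov. The limit of the smallest singular value of random matrices with i.i.d.\ entries. \emph{Adv. Math.} 284 (2015).
\bibitem{XZ} H. Xiao and W. Zhou. Almost sure limit of the smallest eigenvalue of some sample correlation matrices. \emph{J. Theoret. Probab.} 23 (2010).
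\end{thebibliography}
\end{document}
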